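# Error estimates and confidence sets for covariance matrices of high-dimensional time series without dependence conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inference on the covariance matrix of a vector time series usually rests on a Gaussian approximation. It then requires decay of the serial dependence, a bound on the dimension and a bandwidth. We show that none of these is needed to assess the size of the estimation error. Consider any stationary linear process whose independent innovations have regularly growing moments. In every dimension and every norm, the maximal error of the sequential sample covariance matrix is equivalent, up to constants, to the fluctuation of the sample autocovariances at two lags $h$ and $2h$. The moment condition is necessary. For innovations with Gaussian-type tails, a second statistic has the same expected size as the error, for suprema of bilinear forms over arbitrary sets and for every spectral measure. For log-concave innovations we obtain confidence sets and an empirical Bernstein inequality that hold at each sample size, whatever the memory and the dimension. Applications to portfolio selection, principal components, thresholding and change-point analysis are discussed.

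**Keywords:** Change-points, confidence sets, decoupling, long memory, sample covariance matrix, symmetrization, time series.

## 1. Introduction

Portfolio risks, principal components and tests for structural breaks are computed from the sample covariance matrix of a vector time series. To use them, one has to know how far this matrix is from its expectation, in a norm dictated by the problem. For independent data a bound can be read from the sample in any dimension. The symmetrization inequality of Giné and Zinn (1984) compares the error with a randomly signed sum of the observations, and Koltchinskii (2001) and Bartlett, Boucheron and Lugosi (2002) turned this into data-driven bounds. For time series, the established methods assume that the serial dependence dies out at a specified speed.

Steland and von Sachs (2017) approximate bilinear forms of the sequential sample covariance matrix by Brownian motions. They treat $\ell_1$-bounded weighting vectors, fixed or taken from a learning sample, and linear processes whose coefficients decay polynomially faster than $j^{-3/4}$. Gaussian approximations under physical dependence or mixing are due to Zhang and Wu (2017), Mies and Steland (2023) and Chang, Chen and Wu (2024). For long memory, Zhai, Kolar and Wu (2026) justify a block bootstrap in the maximum norm. They need the same coefficient decay and $\log d=o(n^a)$ with $a<1/5$, where $d$ is the dimension. Beyond the exponent $3/4$ the limits are no longer Gaussian. Shu and Nan (2019) and Han and Li (2020) give error bounds that involve unknown dependence parameters. The operator norm bootstrap of Lopes, Erichson and Mahoney (2023) concerns independent data. The symmetrization inequality of Hill (2025) allows dependence, but its remainder is controlled by a Gaussian approximation.

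For the mean, some restriction on the dependence is unavoidable, since a random constant cannot be told from a shift; see also Preinerstorfer and Pötscher (2016). The present paper shows that covariances behave differently. We prove three results, with no condition on the filter beyond square summability and none on the dimension.

1. In every norm, the error of the sample covariance matrix is bounded by the size of two lagged sample autocovariance matrices. After centering, this is an equivalence. We determine exactly the innovation laws for which it holds (Theorem 4.1).
2. For Gaussian-type innovations, one explicit statistic has the same expected size as the error for each individual process. This holds in the maximum norm, the operator norm and all other norms generated by bilinear forms (Theorem 4.2).
3. For log-concave innovations, these statistics yield finite-sample confidence sets (Theorem 4.3). The sets cover all weighting vectors simultaneously, so no learning sample is needed.

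Several ingredients have a history. The formula of Bartlett (1946) relates the variance of a sample covariance to the autocovariances. Shifted series serve as a reference in the independence test of Harris (2020), and shifted frequencies in the orthogonal samples of Subba Rao (2018). Our second statistic is related to the surrogate data of Theiler et al. (1992) and the periodogram bootstrap of Franke and Härdle (1992). We use classical decoupling, the contraction argument of Maurer (2016) and known distributional inequalities for polynomials. The step that removes the dependence conditions is to shift the two copies in a decoupled sum in opposite directions. This produces a stationary sequence indexed by the lag.

Our results determine the error up to constants, which we have not optimized. The confidence sets are therefore conservative. Where the assumptions of a bootstrap are known to hold, the bootstrap will be more precise.

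Section 2 introduces the norms and the statistics. Section 3 gives the model and two preparatory lemmas. The main results are in Section 4 and the applications in Section 5. The proofs are collected in an appendix.

## 2. Projections, norms and lagged sample covariances

We observe $Y_1,\dots,Y_n$ from a strictly stationary mean zero process in $\mathbb R^d$. Put
$$x\odot y=\tfrac12(xy^\top+yx^\top),\qquad \Gamma_h=E(Y_0\odot Y_h),\qquad \Sigma=\Gamma_0,\qquad \widehat\Sigma_n=\frac1n\sum_{t=1}^nY_tY_t^\top .$$
Let $\|\cdot\|$ be any seminorm on the symmetric $d\times d$ matrices. The object of interest is the sequential error
$$\Delta_n=\max_{k\le n}\Big\|\sum_{t=1}^k(Y_tY_t^\top-\Sigma)\Big\|\ \ge\ n\|\widehat\Sigma_n-\Sigma\| .$$
We call $\|\cdot\|$ a *projection seminorm* if
$$\|M\|=\sup_{(v,w)\in\mathcal T}|v^\top Mw| \tag{2.1}$$
for a bounded set $\mathcal T$ of pairs of weighting vectors. A single pair gives one bilinear form. Taking $\mathcal T=\mathcal V\times\mathcal V$ gives the maximum norm if $\mathcal V$ is the $\ell_1$ unit ball and the operator norm if it is the $\ell_2$ unit ball. Sparse unit vectors give the sparse operator norm. Autocovariances are covered by stacking consecutive observations.

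Our first statistic is built from lagged products. For $0\le h<n$ let
$$L_n(h)=\max_{k\le n-h}\Big\|\sum_{t=1}^kY_t\odot Y_{t+h}\Big\|,\qquad L_n^0(h)=\max_{k\le n-h}\Big\|\sum_{t=1}^k(Y_t\odot Y_{t+h}-\Gamma_h)\Big\| .$$
For a lag $1\le h\le n/3$ put
$$R_n=L_n(h)+L_n(2h).$$
All such lags are valid, and $h=\lfloor n/3\rfloor$ is the natural choice.

The second statistic uses many lags at once. Let $H=\lceil n/3\rceil$, $a_h=(1-|h|/H)_+$ and $\lambda_l=\pi l/H$. With independent random signs $r_1,\dots,r_{2H}$, independent of the data, define
$$\xi_h=\frac{a_h}{2H}\sum_{l=1}^{2H}r_l(\cos h\lambda_l+\sin h\lambda_l),\qquad Y_t^*=\sum_{|h|<H}\xi_hY_{t+h}.$$
Roughly speaking, the surrogate $Y^*$ arises from $Y$ by randomizing the phases in frequency bands of width $\pi/H$. Set
$$S_n=E_r\max_{k\le H}\Big\|\sum_{t=H}^{H+k-1}Y_t\odot Y_t^*\Big\| ,$$
where $E_r$ averages over the signs. Both $R_n$ and $S_n$ are functions of $Y_1,\dots,Y_n$ alone.

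For a random element $Z$ of a space with seminorm $|\cdot|$, we write $|Z|_q=(E|Z|^q)^{1/q}$. For a real variable this is the $L_q$ norm. Finite sequences of matrices carry the seminorm $|Z|=\max_k\|Z_1+\dots+Z_k\|$.

## 3. A framework without decay conditions

### 3.1. Model and assumptions

Let $\epsilon_j$, $j\ge1$, be independent with mean zero and variance one. We assume that the stationary process has a representation
$$Y_t=\sum_{j\ge1}c_{tj}\epsilon_j,\qquad c_{tj}\in\mathbb R^d,\qquad \sum_j\|c_{tj}\|_{\ell_2}^2<\infty . \tag{3.1}$$
This covers every linear process with square summable matrix coefficients whose i.i.d. innovation vectors have independent coordinates. The filter may be two-sided, and there may be infinitely many coordinates. Model (3.1) also covers every centered stationary Gaussian process, including non-ergodic ones.

Our conditions concern the innovations only. Each is required for all $j$, with one constant $K\ge1$.

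**Assumption (R).** $|\epsilon_j|_{2p}\le K|\epsilon_j|_p$ for all $p\ge2$, and $E|\epsilon_j^2-1|\ge1/K$.

**Assumption (G).** $K^{-1}e^{-Kx^2}\le P(|\epsilon_j|>x)\le Ke^{-x^2/K}$ for all $x>0$.

**Assumption (L).** $\epsilon_j$ has a log-concave density.

The growth condition in (R) is that of Latała and Strzelecka (2018). It holds for bounded laws and for Weibull tails of any shape. The second part of (R) excludes laws for which $\epsilon_j^2$ is constant. Assumption (G) holds for finite Gaussian mixtures. It implies (R), because it makes $|\epsilon_j|_p$ comparable to $\sqrt p$. Assumption (L) holds for the Gaussian, Laplace, logistic, uniform and centered exponential laws. It implies (R) with an absolute constant, by Borell's moment inequality and since the density is bounded by one.

Throughout, $C$ denotes a constant that depends only on $K$, and $A\asymp B$ means $A/C\le B\le CA$. Constants never depend on $n$, $d$, the coefficients or the seminorm. Under (L) alone they are absolute.

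### 3.2. Two preparatory lemmas

Let $\widetilde Y$ be an independent copy of $Y$. Let $G$ and $\widetilde G$ be independent centered Gaussian processes with the covariance function of $Y$. The first lemma is a decoupling inequality that includes the diagonal terms.

**Lemma 3.1.** *Let $\beta$ be a symmetric bilinear map on $\mathbb R^d$-valued sequences that involves finitely many terms and takes values in a finite-dimensional seminormed space. Under (R), for all $q\ge1$,*
$$|\beta(Y,Y)-E\beta(Y,Y)|_q\asymp|\beta(Y,\widetilde Y)|_q .$$
*Under (G), both sides are also equivalent to $|\beta(G,\widetilde G)|_q$.*

The second lemma recovers one term of a stationary sequence from sums that contain it.

**Lemma 3.2.** *Let $(V_h)_{h\in\mathbb Z}$ be strictly stationary in a finite-dimensional seminormed space, with $|V_0|_q<\infty$. Put $p_h=a_h^2/\sum_ja_j^2$. Then*
$$2|V_0|_q\le2|V_0+V_h|_q+|V_0+V_{2h}|_q\quad\text{for all }h, \tag{3.2}$$
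$$|V_0|_q\le\tfrac{12}5\Big|V_0+\sum_hp_hV_h\Big|_q . \tag{3.3}$$

We shall apply it to
$$V_h=(Y_{t+h}\odot\widetilde Y_{t-h})_{t\in W}, \tag{3.4}$$
where $W$ is a finite interval. This sequence is stationary in $h$, because the two copies can be shifted independently.

## 4. Main results

The following theorem plays the part of the symmetrization inequality.

**Theorem 4.1.** *Assume (3.1) and (R). For every seminorm, all $q\ge1$ and all $1\le h\le n/3$,*
$$|\Delta_n|_q\asymp|L_n^0(h)|_q+|L_n^0(2h)|_q , \tag{4.1}$$
*and consequently*
$$|R_n|_q\asymp|\Delta_n|_q+n\|\Gamma_h\|+n\|\Gamma_{2h}\| . \tag{4.2}$$
*For Gaussian processes, $E\Delta_n\le12\,ER_n$.*

*Conversely, let $Y$ be white noise whose coordinates are independent copies of a standardized variable $\epsilon$. Suppose that (4.1) holds for $q=1$ and one pair $(n,h)$, with constants independent of $d$ and of the seminorm. Then $\epsilon$ satisfies (R).*

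Thus, up to a constant, the observable $R_n$ never underestimates the expected error. It has the right order whenever $n\|\Gamma_h\|$ and $n\|\Gamma_{2h}\|$ are $O(E\Delta_n)$. For $h=\lfloor n/3\rfloor$, the decay condition of Steland and von Sachs (2017) makes these terms $o(\sqrt n)$ in the maximum norm.

**Remark 4.1.** (a) Replace $\epsilon_j$ in (3.1) by $\sigma_j\epsilon_j$ with $1/K\le\sigma_j\le K$, and center all sums at their expectations. Then (4.1) and $E\Delta_n\le C\,ER_n$ remain true. Indeed, Lemma 3.1 does not use stationarity, and by (A.1) below the factors $\sigma_j$ change the decoupled forms by at most a constant.

(b) For a scalar $\beta$ and $q=2$, Lemma 3.1 is a variance computation that needs only $1/K\le\operatorname{Var}\epsilon_j^2\le K$. Four moments therefore suffice for the analogue of (4.1) for the variance of a single bilinear form over a fixed window. The full strength of (R) is the price of an unrestricted dimension and norm.

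The additional terms in (4.2) can matter. If the coordinates are $\epsilon_t+\epsilon_{t-\nu}$, $\nu=1,\dots,n$, then $\|\Gamma_h\|\ge1$ in the maximum norm at every available lag. The statistic $S_n$ has no such terms.

**Theorem 4.2.** *Assume (3.1) and (G). Then $E\Delta_n\le C\,ES_n$ for every seminorm. For every projection seminorm,*
$$ES_n\asymp E\Delta_n . \tag{4.3}$$

The equivalence (4.3) holds process by process. It covers short memory, the Rosenblatt regime, near unit roots and discrete spectra, and it does not require $\widehat\Sigma_n$ to be consistent.

We now pass from expectations to confidence statements. For $\mathcal T=\mathcal V\times\mathcal V$ define
$$I_v(\lambda)=\frac1n\Big|\sum_{t=1}^nv^\top Y_te^{it\lambda}\Big|^2,\qquad J_n=\sqrt n\sup_{v\in\mathcal V}\|I_v\|_{L_2},\qquad M_n=\sup_{v\in\mathcal V}\|I_v\|_{L_\infty}.$$
The norms of the periodogram refer to normalized Lebesgue measure on the circle.

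**Theorem 4.3.** *Assume (3.1) and (L). Let $T_n=R_n$ or, if (G) also holds, $T_n=S_n$. Let $\alpha\in(0,1)$ and $x=\log(e/\alpha)$.*

*(i) For every seminorm,*
$$P\big(\Delta_n\le Cx^2\alpha^{-2}T_n\big)\ge1-\alpha . \tag{4.4}$$

*(ii) For a projection seminorm with $\mathcal T=\mathcal V\times\mathcal V$,*
$$P\big(\Delta_n\le C_0T_n+CxJ_n+Cx^3\alpha^{-2}M_n\big)\ge1-\alpha , \tag{4.5}$$
*where $C_0$ is the constant in the inequality $E\Delta_n\le C_0ET_n$ of Theorem 4.1 or 4.2. Moreover, $M_n\le\sqrt2J_n$ and $EJ_n\le C\,E\Delta_n$.*

Fix $\alpha<1/2$ and take $T_n=S_n$ with a projection seminorm. By (4.3) and (A.2) below, the expected bound is then within a constant factor of the $(1-\alpha)$-quantile of $\Delta_n$. Up to constants, nothing is lost by not knowing the dependence.

The factor $\alpha^{-2}$ cannot be removed. If $Y_t=g$ for a single standard normal $g$, then $\Delta_n=n|g^2-1|$, while all the statistics are at most $Cng^2$. In (4.5), however, this factor multiplies only $M_n$, which is typically of lower order. For example, $M_n=O_P(\log nd)$ in the maximum norm for Gaussian coordinates with uniformly bounded spectral densities.

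Unspecified constants can be avoided asymptotically. For any sequence $b_n\to\infty$, (4.5) gives
$$P(\Delta_n\le12R_n+b_nJ_n)\to1 ,$$
uniformly over all dimensions, all sets $\mathcal V$ and all centered stationary Gaussian processes.

## 5. Applications

Let $n\rho_n$ be the bound in (4.4) or (4.5) for the seminorm at hand. The statements in Subsections 5.1–5.3 hold on the event $\|\widehat\Sigma_n-\Sigma\|\le\rho_n$, which has probability at least $1-\alpha$.

### 5.1. Portfolio selection

Let $\mathcal V$ be a compact set of admissible portfolios, for instance those with $\sum_\nu w_\nu=1$ and $\|w\|_{\ell_1}\le c$. Take $\mathcal T=\mathcal V\times\mathcal V$. The true risk $w^\top\Sigma w$ of every $w\in\mathcal V$ is then within $\rho_n$ of its in-sample risk. This includes portfolios optimized on the same returns. In particular, the empirical minimum variance portfolio has excess risk at most $2\rho_n$.

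### 5.2. Principal components

Take the operator norm. By Weyl's inequality, each eigenvalue of $\Sigma$ is within $\rho_n$ of the corresponding sample eigenvalue. Let $\widehat g>0$ be the gap between the two largest sample eigenvalues. By Yu, Wang and Samworth (2015), the sine of the angle between the leading eigenvectors of $\Sigma$ and $\widehat\Sigma_n$ is at most $2\rho_n/\widehat g$. With the sparse operator norm one obtains simultaneous intervals for the variances of all sparse components.

### 5.3. Thresholding

Take the maximum norm and soft-threshold the entries of $\widehat\Sigma_n$ at $\rho_n$, in the spirit of Bickel and Levina (2008). The resulting matrix $\Sigma^{\rm th}$ has no false nonzero entries, and
$$\|\Sigma^{\rm th}-\Sigma\|_{\rm op}\le\max_\nu\sum_\mu\min(|\Sigma_{\nu\mu}|,2\rho_n).$$
With $T_n=S_n$, the expected threshold has the order of $E\Delta_n/n$, however strong the memory.

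### 5.4. Change-point analysis

Long memory can mimic a change in the mean. Within our model it does not invalidate a test for a change in the covariance matrix. Let $n\ge6$ and $m=\lfloor n/2\rfloor$. Let $T'$ and $T''$ be the statistic $T_m$ computed from the first and from the last $m$ observations. Consider the CUSUM statistic
$$U_n=\max_{k\le n}\Big\|\sum_{t\le k}Y_tY_t^\top-k\widehat\Sigma_n\Big\| .$$

**Corollary 5.1.** *For a suitable $C$, the test that rejects when $U_n>Cx^2\alpha^{-2}\min(T',T'')$ has level $\alpha$ over all processes satisfying the assumptions of Theorem 4.3. Suppose instead that the data follow one such process $Y^{(1)}$ up to time $\tau$ and another one, $Y^{(2)}$, afterwards. Then the probability of not rejecting is at most*
$$C'x^2\alpha^{-2}\,\frac{ET_m^{(1)}+ET_m^{(2)}}{n^{-1}\tau(n-\tau)\,\|\Sigma^{(1)}-\Sigma^{(2)}\|},$$
*where $C'$ depends only on $K$.*

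For $T_m=S_m$ and a projection seminorm, the numerator has the order of $E\Delta_n^{(1)}+E\Delta_n^{(2)}$. The test therefore detects any change whose signal is large compared with the actual noise level.

## Appendix: Proofs

We use two published results.

**Comparison of sums** (Ledoux and Talagrand 1991, Lemmas 4.6 and 6.3). Let $(\eta_j)$ and $(\zeta_j)$ be finite sequences of independent centered variables. Suppose that $P(|\eta_j|>Au)\le A\,P(|\zeta_j|>u)$ for all $u>0$ and some $A\ge1$. Then, for any vectors $b_j$,
$$\Big|\sum\eta_jb_j\Big|_q\le4A^2\Big|\sum\zeta_jb_j\Big|_q . \tag{A.1}$$

**Polynomials of log-concave vectors** (Fradelizi 2009, Corollary 4; see also Carbery and Wright 2001 and Nazarov, Sodin and Volberg 2003). Let $F$ be a seminorm of a vector-valued polynomial of degree at most two in a log-concave random vector. Then
$$P(F\ge2t^2a)\le P(F\ge a)^{(t+1)/2}\qquad(a>0,\ t>1).$$
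If $p=P(F<a)>0$, the right side is at most $e^{-pt/2}$, and integration gives $EF\le18a/p^2$. Taking $a=eEF$ instead bounds the upper tail. Hence, with $x=\log(e/\alpha)$,
$$P(F<\alpha^2EF/18)\le\alpha,\qquad P(F>8ex^2EF)\le\alpha,\qquad |F|_2\le C\,EF . \tag{A.2}$$

### Proof of Lemma 3.1

Under (R) the innovations have uniformly bounded moments of each order, so (3.1) converges in every $L_p$. We may therefore assume that the series is finite. The two expressions to be compared become
$$Q=\sum_{i,j}b_{ij}(\epsilon_i\epsilon_j-\delta_{ij}),\qquad B=\sum_{i,j}b_{ij}\epsilon_i\widetilde\epsilon_j,\qquad b_{ij}=b_{ji}.$$
Let $Q_1,B_1$ be their diagonal parts and $Q_2,B_2$ their off-diagonal parts.

Replace each $\epsilon_j$, independently with probability $1/2$, by a fresh copy. Given the original variables, the new form has conditional mean $Q_1/2+Q_2/4$. Thus $|Q_1/2+Q_2/4|_q\le|Q|_q$, which gives $|Q_1|_q\le5|Q|_q$ and $|Q_2|_q\le6|Q|_q$. Resampling the pairs $(\epsilon_j,\widetilde\epsilon_j)$ gives the same bounds for $B$.

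Classical decoupling (de la Peña and Giné 1999, Theorem 3.1.1) shows that $|Q_2|_q\asymp|B_2|_q$, with absolute constants. It remains to prove $|Q_1|_q\asymp|B_1|_q$. By (A.1), it suffices to compare the tails of $|\epsilon^2-1|$ and $|\epsilon\widetilde\epsilon|$ in both directions, where $\epsilon=\epsilon_j$.

For $p\ge2$, the Paley–Zygmund inequality gives
$$P(|\epsilon|>|\epsilon|_p/2)\ge(1-2^{-p})^2K^{-2p}\ge(2K)^{-2p}.$$
Let $A=4(2K)^8$. For $u\le1/4$, the case $p=2$ yields $P(|\epsilon\widetilde\epsilon|>u)\ge1/A$. For $u>1/4$, the event $|\epsilon^2-1|>Au$ implies $|\epsilon|>2(2K)^4\sqrt u$. This has probability zero if $|\epsilon|\le2\sqrt u$ almost surely. Otherwise choose $p\ge2$ with $|\epsilon|_p=2\sqrt u$. Markov's inequality then gives
$$P(|\epsilon^2-1|>Au)\le(2K)^{-4p}\le P(|\epsilon|>\sqrt u)^2\le P(|\epsilon\widetilde\epsilon|>u).$$

For the other direction, note that $E(\epsilon^2-1)^2\le K^4$. By Paley–Zygmund, $P(|\epsilon^2-1|>u)\ge K^{-6}/4\ge1/A$ for $u\le1/(2K)$. For larger $u$ we have $Au\ge1+u$, and so
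$$P(|\epsilon\widetilde\epsilon|>Au)\le2P(\epsilon^2>1+u)\le2P(|\epsilon^2-1|>u).$$
This proves the first assertion.

Under (G), the tail condition for (A.1) holds in both directions between $\epsilon_j$ and a standard normal variable. Apply (A.1) conditionally to each of the two arguments of $B$. ∎

### Proof of Lemma 3.2

Inequality (3.2) follows from stationarity and the identity
$$2V_0=(V_0+V_h)-(V_h+V_{2h})+(V_0+V_{2h}).$$

For (3.3), put $X_j=V_j+\sum_hp_hV_{j+h}$. This sequence is stationary, and
$$V_0=X_0-\tfrac12\sum_jp_jX_j+\tfrac12\sum_j(p*p-p)_jV_j .$$
The sequence $p$ is unimodal, so its $\ell_1$ distance from its translate by $j$ is at most $2|j|p_0$. Also
$$\sum_ha_h^2=\frac{2H^2+1}{3H}\ge\frac{2H}3,\qquad \sum_h|h|a_h^2=\frac{H^2-1}6 .$$
Hence $\|p*p-p\|_{\ell_1}\le2p_0\sum_j|j|p_j\le3/4$. Thus $|V_0|_q\le\frac32|X_0|_q+\frac38|V_0|_q$, which is (3.3). ∎

### Proof of Theorem 4.1

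For $W=\{1,\dots,m\}$ and $j\ge0$ let
$$\beta_j(y,z)=\tfrac12\,(y_t\odot z_{t+j}+y_{t+j}\odot z_t)_{t\in W}.$$
Replacing $\widetilde Y_t$ by $\widetilde Y_{t-j}$ does not change the law of $(Y,\widetilde Y)$. Hence $2\beta_j(Y,\widetilde Y)$ has the law of $V_0+V_j$, with $V$ as in (3.4). Lemma 3.1 gives
$$\big|(Y_t\odot Y_{t+j}-\Gamma_j)_{t\in W}\big|_q\asymp|V_0+V_j|_q .$$
For $j=0$ this reads $|\Delta_m|_q\asymp|V_0|_q$.

Take $m=n-j$ and use $|V_0+V_j|_q\le2|V_0|_q$. We obtain
$$|L_n^0(j)|_q\le C|\Delta_n|_q\qquad(0\le j<n). \tag{A.3}$$
Next take $m=n-2h\ge n/3$. Splitting the sample into three blocks gives $|\Delta_n|_q\le3|\Delta_m|_q$. Now (3.2) yields the other half of (4.1). Relation (4.2) follows from
$$|L_n(j)-L_n^0(j)|\le(n-j)\|\Gamma_j\|\le EL_n(j)$$
and $n-2h\ge n/3$.

In the Gaussian case, $Y^\pm=(Y\pm\widetilde Y)/\sqrt2$ are independent copies of $Y$, and $2\beta(Y,\widetilde Y)=\beta(Y^+,Y^+)-\beta(Y^-,Y^-)$. Therefore
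$$E|\beta(Y,Y)-E\beta(Y,Y)|\le2E|\beta(Y,\widetilde Y)|\le2E|\beta(Y,Y)| .$$
With (3.2) this gives $E\Delta_m\le2E|V_0|\le4EL_n(h)+2EL_n(2h)$. Hence $E\Delta_n\le12ER_n$.

For the converse, suppose that $p\ge2$ and $|\epsilon|_p<\infty$. Use the seminorm $\|M\|=(d^{-1}\sum_\nu|M_{\nu\nu}|^p)^{1/p}$. Jensen's inequality gives $EL_n^0(j)\le n|\epsilon|_p^2$ for $j\ge1$. On the other hand $\Delta_n\ge\|Y_1Y_1^\top-I\|$, and this lower bound tends almost surely to $|\epsilon^2-1|_p$ as $d\to\infty$. By Fatou's lemma and (4.1),
$$|\epsilon|_{2p}^2\le1+|\epsilon^2-1|_p\le(1+2Cn)|\epsilon|_p^2 .$$
Starting from $p=2$, we see that all moments are finite and that the growth condition holds. Finally, if $\epsilon^2=1$ almost surely, then for $d=1$ the left side of (4.1) vanishes while the right side does not. ∎

### Proof of Theorem 4.2

Let $W=\{H,\dots,2H-1\}$, and define $V_h$ by (3.4) with $G,\widetilde G$ in place of $Y,\widetilde Y$. Since $H\le n\le3H$, Lemma 3.1 gives
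$$E\Delta_n\asymp E\Delta_H\asymp E|V_0| . \tag{A.4}$$
Write $\mathbf F$ for the matrix spectral measure, so that $EY_{t+h}Y_t^\top=\int e^{ih\lambda}\,\mathbf F(d\lambda)$.

*Step 1: the filter.* Put $(\Xi y)_t=\sum_h\xi_hy_{t+h}$ and $(\Xi^*y)_t=\sum_h\xi_hy_{t-h}$. Orthogonality of the trigonometric functions on the grid $\{\lambda_l\}$ gives
$$E_r\,\xi_h\xi_{h'}=\delta_{hh'}\,a_h^2/(2H). \tag{A.5}$$
The Fejér kernel $\Phi(\lambda)=\sum_ha_he^{ih\lambda}$ is nonnegative and satisfies $\sum_l\Phi(\lambda\pm\lambda_l)=2H$. It follows that, for all choices of the signs,
$$\sup_\lambda|\widehat\xi(\lambda)|\le\sqrt2,\qquad \widehat\xi(\lambda)=\sum_h\xi_he^{ih\lambda}. \tag{A.6}$$
For fixed signs, $\sqrt2G$ therefore has the law of $\Xi G+G^\circ$. Here $G^\circ$ is an independent centered Gaussian process with spectral measure $(2-|\widehat\xi|^2)\mathbf F$. By Jensen's inequality, applying $\Xi$ or $\Xi^*$ to $G$ increases the expectation of any seminorm by at most the factor $\sqrt2$.

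*Step 2: the centered statistic.* For fixed signs let
$$\beta(y,z)=\tfrac12\big(y_t\odot(\Xi z)_t+(\Xi y)_t\odot z_t\big)_{t\in W}.$$
Then $S_n=E_r|\beta(Y,Y)|$. Step 1 gives
$$E|\beta(G,\Xi^*\widetilde G)|\le\sqrt2\,E|\beta(G,\widetilde G)|\le2E|V_0| .$$
By (A.5),
$$E_r\,\beta(G,\Xi^*\widetilde G)=\frac{\sum_ha_h^2}{4H}\Big(V_0+\sum_hp_hV_h\Big),$$
and the prefactor is at least $1/6$. Jensen's inequality and (3.3) now show that $E_rE|\beta(G,\widetilde G)|\asymp E|V_0|$. By Lemma 3.1 and (A.4),
$$E_rE\big|\beta(Y,Y)-E[\beta(Y,Y)\mid r]\big|\asymp E\Delta_n . \tag{A.7}$$
The left side is at most $2ES_n$, which proves the first assertion.

*Step 3: the mean.* We have $\Gamma_h=\int\cos(h\lambda)\,\mathbf F(d\lambda)$. Thus every term of the sequence $E[\beta(Y,Y)\mid r]$ equals $\sum_h\xi_h\Gamma_h=\sum_lr_l\Sigma_l$, where
$$\Sigma_l=\int\phi_l\,d\mathbf F,\qquad \phi_l(\lambda)=\frac{\Phi(\lambda-\lambda_l)+\Phi(\lambda+\lambda_l)}{4H}.$$
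In view of (A.4) and (A.7), it remains to prove, for a projection seminorm, that
$$H\,E_r\Big\|\sum_lr_l\Sigma_l\Big\|\le C\,E|V_0| . \tag{A.8}$$

Partition the circle into the arcs $\Theta_j=[\lambda_{j-1},\lambda_j)$, $j=1,\dots,2H$, and put $u_{lj}=\sup_{\Theta_j}\phi_l^{2/3}$. Since $\Phi(\lambda)\le\min\{H,\pi^2/(H\lambda^2)\}$ for $|\lambda|\le\pi$,
$$u_{lj}\le C(1+|j-l|)^{-4/3}+C(1+|j+l|)^{-4/3},$$
with distances taken modulo $2H$. So all row and column sums of $(u_{lj})$ are bounded by an absolute constant $\kappa$.

Let $\mathbf F_l=\kappa^{-1}\phi_l^{2/3}\mathbf F$ and $\mathbf F_0=\mathbf F-\sum_{l\ge1}\mathbf F_l$. These are spectral measures of real processes. Take independent stationary Gaussian processes $G^{(l)},\widetilde G^{(l)}$ with these measures, and put
$$Z_l=\sum_{t\in W}G_t^{(l)}\odot\widetilde G_t^{(l)}.$$
For any signs $\sigma_l$, the pair $(\sum_{l\ge0}\sigma_lG^{(l)},\sum_{l\ge0}\sigma_l\widetilde G^{(l)})$ has the law of $(G,\widetilde G)$. Averaging over the signs removes the cross terms, and averaging over $Z_0$ removes that term. Hence
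$$E\Big\|\sum_{l\ge1}Z_l\Big\|\le E|V_0| . \tag{A.9}$$

Fix $l\ge1$ and a real symmetric matrix $A$ of rank at most four. The measure $\nu(d\lambda,d\mu)=\operatorname{tr}(A\,\mathbf F_l(d\lambda)\,A\,\mathbf F_l(d\mu))$ is nonnegative, because the trace of a product of two positive semidefinite matrices is nonnegative. Therefore
$$E(\operatorname{tr}AZ_l)^2=\iint\Big|\sum_{t\in W}e^{it(\lambda-\mu)}\Big|^2\nu(d\lambda,d\mu)\ge\frac{4H^2}{\pi^2}\sum_j\nu(\Theta_j\times\Theta_j).$$
For a Hermitian matrix $M\ge0$, the matrix $M^{1/2}AM^{1/2}$ has rank at most four, so $|\operatorname{tr}AM|\le2(\operatorname{tr}AMAM)^{1/2}$. Apply this to $M=\int_{\Theta_j}\phi_l\,d\mathbf F=\kappa\int_{\Theta_j}\phi_l^{1/3}d\mathbf F_l$ and sum over $j$. By the Cauchy–Schwarz inequality,
$$|\operatorname{tr}A\Sigma_l|\le2\kappa\sum_j\{u_{lj}\,\nu(\Theta_j\times\Theta_j)\}^{1/2}\le2\kappa^{3/2}\Big\{\sum_j\nu(\Theta_j\times\Theta_j)\Big\}^{1/2}.$$
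A bilinear form in two independent centered Gaussian vectors has $L_1$ norm at least $2/\pi$ times its $L_2$ norm. We conclude that, for an absolute constant $c>0$,
$$cH\,|\operatorname{tr}A\Sigma_l|\le E|\operatorname{tr}AZ_l| . \tag{A.10}$$

*Step 4: contraction.* We follow the argument of Maurer (2016). Write $\|M\|=\sup_{A\in\mathcal A}\operatorname{tr}AM$ with $\mathcal A=\{\pm v\odot w:(v,w)\in\mathcal T\}$. Differences of elements of $\mathcal A$ have rank at most four. For any bounded function $\psi$ on $\mathcal A$, (A.10) gives
$$\begin{aligned}
E_{r_l}\sup_A\{cHr_l\operatorname{tr}A\Sigma_l+\psi(A)\}
&=\tfrac12\sup_{A,A'}\{cH\operatorname{tr}(A-A')\Sigma_l+\psi(A)+\psi(A')\}\\
&\le\tfrac12E\sup_{A,A'}\{|\operatorname{tr}(A-A')Z_l|+\psi(A)+\psi(A')\}\\
&=E\sup_A\{\operatorname{tr}AZ_l+\psi(A)\}.
\end{aligned}$$
In the last step we dropped the absolute value, by symmetry in $A$ and $A'$, and used that $Z_l$ and $-Z_l$ have the same law. Replacing the summands one at a time yields
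$$cH\,E_r\Big\|\sum_lr_l\Sigma_l\Big\|\le E\Big\|\sum_{l\ge1}Z_l\Big\| .$$
Together with (A.9), this proves (A.8). ∎

### Proof of Theorem 4.3

The vector $(Y_1,\dots,Y_n)$ is log-concave, being a limit of linear images of log-concave vectors. Each of $\Delta_n$, $R_n$ and $S_n$ is a seminorm of a polynomial of degree two in this vector. Part (i) follows from $E\Delta_n\le C_0ET_n$ and (A.2), applied at level $\alpha/2$ to the upper tail of $\Delta_n$ and the lower tail of $T_n$.

For part (ii), let $y^v=(v^\top Y_t)_{t\le n}$, extended by zero. Denote its autocovariances by $\gamma_v$, its $n\times n$ covariance matrix by $\Omega_v$, and its Fourier transform by $\widehat y^{\,v}$. Put
$$s=\sup_v\Big(\sum_{|h|<n}\gamma_v(h)^2\Big)^{1/2},\qquad \Lambda=\sup_v\|\Omega_v\|_{\rm op},\qquad N=\sup_v\|\widehat y^{\,v}\|_{L_4}.$$
Note that $N^2=\sqrt nJ_n$.

*Step 1: two deterministic bounds.* The function
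$$g(k)=E\Big(\sum_{t\le k}v^\top Y_t\;v^\top\widetilde Y_t\Big)^2=\sum_h(k-|h|)_+\gamma_v(h)^2$$
satisfies $g(4k)\le16g(k)$, by Minkowski's inequality. For $k=\lceil n/2\rceil$ this gives
$$\sum_{|h|<n}\gamma_v(h)^2\le8\sum_{|h|<k}\gamma_v(h)^2\le32\sum_{|h|<n}(1-|h|/n)^2\gamma_v(h)^2=32\|EI_v\|_{L_2}^2 . \tag{A.11}$$
By Jensen's inequality, it follows that $\sqrt{ns}\le C|N|_4$.

Let $f_k$ be the expected periodogram of $k$ observations of $v^\top Y_t$. Then $f_{2n}\le2f_n$, and $2f_{2n}-f_n$ has Fourier coefficients $\gamma_v(h)$ for $|h|<n$. Hence, for $z\in\mathbb R^n$,
$$z^\top\Omega_vz=\int|\widehat z|^2(2f_{2n}-f_n)\,\frac{d\lambda}{2\pi}\le4\|z\|_{\ell_2}^2\sup f_n .$$
So there are deterministic $v$ and $\lambda$ with $EI_v(\lambda)\ge\Lambda/5$. Applying (A.2) to this $I_v(\lambda)$ gives
$$P(\Lambda>C\alpha^{-2}M_n)\le\alpha/4 . \tag{A.12}$$

*Step 2: concentration.* A standardized log-concave law on the line satisfies the Poincaré inequality with constant 12 (Bobkov 1999), and so does any product of such laws. Let $F$ be a locally Lipschitz function of the innovations with median $\mu$. Apply the inequality to $\operatorname{sgn}(F-\mu)|F-\mu|^{p/2}$ and use Hölder's inequality. This gives
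$$|F-EF|_p\le Cp\,\big|\,\|\nabla F\|_{\ell_2}\big|_p,\qquad p\ge2 .$$
We use this for truncations of (3.1) and pass to the limit. Truncation only decreases the matrices $\Omega_v$, so the gradient bounds below are not affected.

Since $\|\widehat y\|_{L_4}\le n^{1/4}\|y\|_{\ell_2}$, the function $N$ is Lipschitz with constant $n^{1/4}\Lambda^{1/2}$.

Next, $\Delta_n$ and $T_n$ are suprema, or sums or averages of suprema, of functions
$$\pm\tfrac12\big(\langle1_Wy^v,\Xi y^w\rangle+\langle1_Wy^w,\Xi y^v\rangle\big)+\text{const}.$$
Here $v,w\in\mathcal V$, $W$ is an interval, and $\Xi$ is the identity, a shift or the surrogate filter. The gradient of such a function is a sum of four vectors of length at most $(z^\top\Omega_uz)^{1/2}$. In each of them $u,u'\in\{v,w\}$, and $z$ is $1_W\Xi y^{u'}$ or $\Xi^*(1_Wy^{u'})$, a vector supported in $\{1,\dots,n\}$. By the Cauchy–Schwarz inequality and Parseval's identity,
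$$z^\top\Omega_uz=\sum_{|h|<n}\gamma_u(h)\sum_tz_tz_{t+h}\le s\|\widehat z\|_{L_4}^2 .$$
Partial sums of Fourier series are uniformly bounded on $L_4$, by the theorem of M. Riesz. Together with (A.6) this gives $\|\widehat z\|_{L_4}\le CN$. Consequently, for $F\in\{\Delta_n,T_n\}$ and $p\ge4$,
$$|F-EF|_p\le Cp\sqrt s\,|N|_p\le Cp\,|N|_p^2/\sqrt n .$$

*Step 3: conclusion.* Take $p=4x$. By Markov's inequality, each of $\Delta_n$, $T_n$ and $N$ differs from its mean by at most $e$ times its centered $L_p$ norm, except with probability $e^{-p}\le\alpha/4$. When all three bounds hold, $|N|_p\le N+Cp\,n^{1/4}\Lambda^{1/2}$, and so
$$\Delta_n\le C_0T_n+Cp\,|N|_p^2/\sqrt n\le C_0T_n+Cp\,(J_n+p^2\Lambda).$$
Combining this with (A.12) proves (4.5).

Finally, $I_v$ is a trigonometric polynomial with fewer than $2n$ terms, so $M_n\le\sqrt2J_n$. Its coefficient at lag $h$ is bounded in absolute value by $|\gamma_v(h)|+L_n^0(|h|)/n$. Thus
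$$J_n\le\sqrt n\,s+\Big(\frac1n\sum_{|h|<n}L_n^0(|h|)^2\Big)^{1/2}.$$
By (A.3), the second term has $L_2$ norm at most $C|\Delta_n|_2$. By (A.11) and Lemma 3.1, $ns^2\le32\sup_vg(n)\le C|\Delta_n|_2^2$. Since $|\Delta_n|_2\le C\,E\Delta_n$ by (A.2), we obtain $EJ_n\le C\,E\Delta_n$. ∎

### Proof of Corollary 5.1

Under stationarity, $U_n\le2\Delta_n$ and $E\Delta_n\le3E\Delta_m\le C\,ET_m$. Apply (A.2) at level $\alpha/3$ to $\Delta_n$, $T'$ and $T''$. This gives the level of the test.

Under the alternative, evaluate the CUSUM at $k=\tau$:
$$U_n\ge n^{-1}\tau(n-\tau)\|\Sigma^{(1)}-\Sigma^{(2)}\|-X^{(1)}-X^{(2)} .$$
Here $X^{(i)}$ is the seminorm of the centered sum over regime $i$, so that $EX^{(i)}\le E\Delta_n^{(i)}\le C\,ET_m^{(i)}$. One of the two half-samples lies within a single regime. Hence $E\min(T',T'')\le ET_m^{(1)}+ET_m^{(2)}$. Markov's inequality completes the proof. ∎
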